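\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\N}{\mathcal N}

\begin{document}

\title{Net photon helicity and an infrared duality anomaly\\ in twisted, expanding waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Electric-magnetic duality makes the number of right-handed photons minus the number of left-handed ones a classically conserved quantity. Observers co-moving with a rotating, accelerating waveguide have been argued to see this law fail in the inertial vacuum. Here we show that it can fail for real photons, counted by inertial detectors. The waveguide has the same duality-preserving wall, and contains an impedance-matched anisotropic section that is twisted and set into uniform, subluminal expansion. For the fundamental mode, which decouples exactly, we obtain the net helicity in closed form from a classical transmission amplitude, and prove that it is independent of the acceleration history. It can be arbitrarily large at any expansion speed. For fast expansion it tends to $(\Theta-\sin\Theta)/\pi$, where $\Theta$ is a geometric phase. For a thin guide the calculation covers every mode. We first explain the mechanism in 1+1 dimensions, where it is seen to require infinitely many soft pairs.
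\end{abstract}

\section*{Motivation: duality anomaly and the counting of real photons.}

Let $F^+=dA^R$ be the self-dual part of a source-free electromagnetic field. Duality rotations multiply $A^R$ by a constant phase. They are Noether symmetries on any spacetime \cite{DT}, and their charge
\be
Q\propto\int_\Sigma \overline{A^R}\wedge dA^R \label{Q}
\ee
counts right-handed minus left-handed photons \cite{Calkin}. The symmetry also holds in materials with $\varepsilon=\mu$ \cite{FC}, which are optically equivalent to curved spacetimes \cite{Pleb}. After quantization on a curved background, the Noether current acquires an anomalous divergence \cite{ARN}.

Del R\'{\i}o has proposed a flat-space version of this anomaly \cite{source,long}. An empty cylindrical waveguide with a duality-invariant wall is brought to uniform rotation and translation, and the change in $Q$ is written as a sum over modes whose co-moving frequency has changed sign. The state there is the inertial vacuum, and the imbalance is attributed to non-inertial observers \cite{long}. More recently, del R\'{\i}o and Kranas filled the guide with an accelerating dielectric and obtained real photons, created in pairs of opposite helicity \cite{DK}. These works leave open whether an exactly duality-symmetric device can radiate more photons of one handedness than of the other.

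Our goal is to show that it can. If $N_R(\epsilon)$ and $N_L(\epsilon)$ are the expected numbers of outgoing photons with frequency above a threshold $\epsilon$, we will compute
\be
\N=\lim_{\epsilon\to0}\,[N_R(\epsilon)-N_L(\epsilon)] \label{Ndef}
\ee
exactly, with the results (\ref{main}) and (\ref{ABJ}). No renormalization is involved.

Several ingredients have precedents. Kildal found that the wall in question supports gapless transverse (TEM) waves \cite{Kildal}, and helical modulations of impedance-matched media were studied classically in \cite{GHP}. Mirrors that end up drifting are known to emit infinitely many soft quanta \cite{GAE}, and the radiation of partially transmitting mirrors has been expressed through their rest-frame scattering amplitudes \cite{OP}. A finite difference between two divergent traces is the mechanism behind the Helton--Howe formula \cite{HH}. To our knowledge, the resulting violation of helicity conservation and its value are new.

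\section*{A simple model: a chiral boson in 1+1 dimensions.}

The mechanism is easiest to see for a chiral field $f(x)\in\mathbb C^n$, where $x$ is a null coordinate and constants are pure gauge. With $\hat f(\omega)=\int dx\,e^{i\omega x}f(x)$, the one-particle norm and the $U(1)$ charge are
\be
\|f\|^2=\int\frac{d\omega}{2\pi}\,|\omega|\,|\hat f|^2,\qquad Q(f)=\int dx\,f^\dagger i\partial_xf=\langle f,Jf\rangle,\qquad J=\operatorname{sign}\omega . \label{norm}
\ee
We call the corresponding Hilbert space $\mathcal H$. Upon quantization, the positive-frequency part of $f$ annihilates right-handed quanta and the negative-frequency part creates left-handed ones. An evolution that respects the symmetry is a complex-linear map from ``in'' to ``out'' data,
\be
S=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix},\qquad S^\dagger JS=J=SJS^\dagger ,
\ee
which we take to be bounded. If $\chi$ projects onto $|\omega|>\epsilon$, the ``in'' vacuum contains $N_R(\epsilon)=\operatorname{Tr}\chi\beta\beta^\dagger$ and $N_L(\epsilon)=\operatorname{Tr}\chi\gamma\gamma^\dagger$ outgoing quanta.

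Both numbers are governed by one operator. Since $G=SS^\dagger$ obeys $JGJ=G^{-1}$, we can write
\be
\tfrac12\big(G^{1/2}-G^{-1/2}\big)=\begin{pmatrix}0&W\\ W^\dagger&0\end{pmatrix}. \label{Wdef}
\ee
The diagonal and off-diagonal parts of $G$ are $\frac12(G\pm G^{-1})$. Comparing them with (\ref{Wdef}) gives
\be
WW^\dagger=\beta\beta^\dagger,\qquad W^\dagger W=\gamma\gamma^\dagger,\qquad W=\beta\delta^\dagger(\delta\delta^\dagger)^{-1/2}. \label{W}
\ee
Hence, whenever the two numbers are finite,
\be
N_R(\epsilon)-N_L(\epsilon)=\|\chi W(1-\chi)\|_2^2-\|(1-\chi)W\chi\|_2^2 , \label{straddle}
\ee
with $\|\cdot\|_2$ the Hilbert--Schmidt norm. Only the pairs that straddle the threshold contribute. If the total number of quanta is finite, which is the condition for unitary implementability \cite{Shale}, then $W$ is Hilbert--Schmidt and (\ref{straddle}) tends to zero. Thus a finite number of bosonic pairs cannot produce a net charge. This is unlike the fermionic case, where a finite number of level crossings is enough \cite{Jackiw}.

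To obtain infinitely many pairs, consider a scale-invariant evolution. We use the boost modes familiar from the Unruh effect \cite{Unruh}. For $x,\omega>0$, write
\[
f(x)=\int\frac{ds}{2\pi}\tilde f_>(s)\,x^{-is},\qquad f(-x)=\int\frac{ds}{2\pi}\tilde f_<(s)\,x^{-is},\qquad \omega\hat f(\pm\omega)=\int\frac{ds}{2\pi}\tilde f_\pm(s)\,\omega^{is}.
\]
Euler's integral relates the two descriptions:
\be
\begin{pmatrix}\tilde f_+\\ \tilde f_-\end{pmatrix}=i\,\Gamma(1-is)\begin{pmatrix}e^{\pi s/2}&-e^{-\pi s/2}\\ -e^{-\pi s/2}&e^{\pi s/2}\end{pmatrix}\begin{pmatrix}\tilde f_>\\ \tilde f_<\end{pmatrix}. \label{mellin}
\ee
In particular, a function supported in $x>0$ has
\be
\|f\|^2=\int\frac{ds}{2\pi}\,s\coth(\pi s)\,|\tilde f_>|^2\le\int\frac{ds}{2\pi}\Big(|s|+\frac1\pi\Big)|\tilde f_>|^2 . \label{half}
\ee
Let $S_0$ leave $\tilde f_<$ unchanged and multiply $\tilde f_>$ by a unitary matrix $U(s)$. We assume that $U$ is real-analytic, that $U(0)=1$ and that $U'$ is bounded. By (\ref{mellin}), $S_0$ acts on $\tilde f_\pm$ through the bounded matrix
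\be
S_0(s)=1+\frac{U(s)-1}{2\sinh\pi s}\begin{pmatrix}e^{\pi s}&1\\ -1&-e^{-\pi s}\end{pmatrix}. \label{S0}
\ee
In the variable $\lambda=\ln|\omega|$, the associated operator $W_0$ is a convolution with a kernel $w(\lambda-\lambda')$. Its symbol $W_0(s)=\int d\eta\,e^{-is\eta}w(\eta)$ decays exponentially, together with its derivative.

A physical process can look like $S_0$ only at low frequencies. Let $\Pi$ project onto $|\omega|<1$, in any unit, and write $A\simeq B$ when $A-B$ is Hilbert--Schmidt. Suppose that
\be
W\simeq\Pi W_0\Pi . \label{hyp}
\ee
Then $N_R(\epsilon)$ and $N_L(\epsilon)$ are finite, and both grow like $\ln(1/\epsilon)\int d\eta\,\tr w^\dagger w$. The Hilbert--Schmidt remainder drops out of (\ref{straddle}) as $\epsilon\to0$, because $1-\chi\to0$ strongly. For fixed $\eta=\lambda-\lambda'$, the pairs that straddle the threshold fill an interval of length $|\eta|$. Therefore
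\be
\N=\int d\eta\;\eta\,\tr w^\dagger w=\int\frac{ds}{2\pi}\,\tr\,W_0^\dagger\,i\partial_sW_0 . \label{shift}
\ee
The net charge is the number of pairs per unit of $\ln\omega$, times the mean of $\ln(\omega_R/\omega_L)$ within a pair.

This integral can be simplified. An analytic family of normal matrices has analytic eigenvalues and eigenprojections \cite[Theorem II-1.10]{Kato}. We write the eigenvalues of $U$ as $e^{i\Delta_j(s)}$ with $\Delta_j(0)=0$, so that $|\Delta_j|\le C|s|$. Derivatives of the eigenprojections do not contribute to the trace in (\ref{shift}), and each eigenvalue can be treated separately. Equations (\ref{W}) and (\ref{S0}) give $W_0=ib\,e^{i\psi}$, where
\[
b=\frac{\sin(\Delta/2)}{\sinh\pi s},\qquad \psi=\arg c,\qquad c=\cos\frac\Delta2+i\coth(\pi s)\sin\frac\Delta2 ,\qquad |c|^2=1+b^2 .
\]
The contribution to $\N$ is $-\frac1{2\pi}\int b^2d\psi$, and
\be
b^2d\psi=\Ima(\bar c\,dc)-d\psi=d\Big(\frac\Delta2\coth\pi s-\psi\Big)+\frac\pi2\,\frac{\Delta-\sin\Delta}{\sinh^2\pi s}\,ds .
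\ee
Choose $|\psi(0)|<\pi/2$. For $\pm s>0$ the number $c\,e^{\mp i\Delta/2}$ has positive real part, and it tends to 1 as $s\to\pm\infty$. Hence $\psi\mp\Delta/2\to0$, and the total derivative integrates to zero. Summing over the eigenvalues, we find
\be
\N=\frac14\int_{-\infty}^\infty ds\;\frac{\Ima\tr U(s)-\arg\det U(s)}{\sinh^2\pi s}, \label{toy}
\ee
with the continuous argument that vanishes at $s=0$. For an ordinary Doppler shift, $\Delta$ is odd in $s$ and the integral vanishes. To get a net charge, the scatterer must also distinguish $s$ from $-s$, that is, one handedness from the other.

\section*{Electromagnetic duality anomaly in a 3+1-dimensional twisted waveguide.}

We now realize (\ref{hyp}) in Maxwell theory. Take an infinite cylinder $|\zeta|\le R$, with $\zeta=x^1+ix^2$, and the duality-invariant wall condition $E_z=H_z=0$ of \cite{long,DK}. Part of the guide contains a lossless, non-dispersive medium with $\varepsilon=\mu$. Its transverse principal values are $e^{\mp2r}$ and its axes are turned by an angle $\theta$, where $r$ and $\theta$ are prescribed functions of $(t,z)$. The optical metric is
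\be
ds^2=-du\,dv+\varepsilon_\parallel\,\frac{|d\zeta+\nu\,d\bar\zeta|^2}{1-|\nu|^2},\qquad \nu=e^{2i\theta}\tanh r,\qquad u=t-z,\quad v=t+z . \label{metric}
\ee
The constant $\varepsilon_\parallel$ is the axial permittivity. For $\varepsilon_\parallel=1$ the guide is empty wherever $\nu=0$.

We allow any smooth history $\nu(t,z)$ with the following properties. It vanishes at early times, it has compact support on bounded time intervals, and for $t\geq t_1>0$
\be
\nu(t,z)=\nu_\infty(y),\qquad \tanh y=z/t , \label{late}
\ee
with $\nu_\infty$ smooth and of compact support (and $\nu=0$ for $|z|\ge t$). Before $t_1$ the anisotropic section can be switched on, twisted, spun and accelerated in an arbitrary way. Afterwards each slice of the pattern keeps its orientation and moves with a constant subluminal velocity.

With $e=d\zeta+\nu d\bar\zeta$, the self-dual two-forms of (\ref{metric}) are spanned by $du\wedge e$, $dv\wedge\bar e$, and a combination of $du\wedge dv$ and $\varepsilon_\parallel e\wedge\bar e$. The potential $A^R=\phi_1(t,z)\,d\zeta+\phi_2(t,z)\,d\bar\zeta$ has $E_z=H_z=0$ everywhere. It is therefore an exact solution in the guide if and only if
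\be
\partial_u\phi_2=\nu\,\partial_u\phi_1,\qquad \partial_v\phi_1=\bar\nu\,\partial_v\phi_2 . \label{null}
\ee
Equivalently,
\be
M\partial_t\phi+\sigma_3\partial_z\phi=0,\qquad M=\begin{pmatrix}\cosh2r&-e^{-2i\theta}\sinh2r\\ -e^{2i\theta}\sinh2r&\cosh2r\end{pmatrix}. \label{sym}
\ee
We call this the fundamental mode, and it decouples from all the others. Indeed, the wall condition allows the gauge $A_t=A_z=0$ on the wall, in which the symplectic form is the bulk one \cite{DK}. In this gauge the cross-sectional average of the transverse potential of any solution obeys (\ref{null}), and the solutions with zero average are symplectically orthogonal to the fundamental mode. The charge (\ref{Q}) reduces to $-i\int dz\,\phi^\dagger\sigma_3\partial_z\phi$, which (\ref{sym}) conserves for every $\nu$.

Where $\nu=0$, the components $\phi_1(u)$ and $\phi_2(v)$ are circularly polarized plane waves moving to the right and to the left. Their positive-frequency parts have helicity $+\hbar$. Each null ray leaves the medium after a finite time, so that
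\[
f=\big(\phi_1|_{v\to-\infty},\ \phi_2|_{u\to-\infty}\big),\qquad Sf=\big(\phi_1|_{v\to+\infty},\ \phi_2|_{u\to+\infty}\big)
\]
defines a scattering map. Both are functions of one null coordinate $x$, and we are in the setting of the previous section with $n=2$. The numbers $N_{R,L}(\epsilon)$ now refer to inertial detectors at the two ends of the guide.

The late-time medium is static in the Milne time $\ln\sqrt{uv}$. Inserting $\phi=(uv)^{-is/2}\Phi(y)$ gives
\be
\Phi'=is\,\sigma_3M(y)\,\Phi . \label{ode}
\ee
This is also the equation for a wave of frequency $s$ in a \emph{static} guide with profile $\nu_\infty(z)$. Outside the medium $\Phi_1\propto e^{isy}$ and $\Phi_2\propto e^{-isy}$. Let $U(s)$ map the incoming coefficients to the outgoing ones. For real $s$ the transfer matrix has unit determinant and preserves $\Phi^\dagger\sigma_3\Phi$. Hence $U$ is unitary, its two diagonal entries equal the transmission amplitude $T(s)$, and
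\be
U(0)=1,\qquad \tr U=2T,\qquad \det U=T/\overline T . \label{UT}
\ee
In terms of $\Psi=(1-|\nu|^2)^{-1/2}(\Phi_1-\bar\nu\Phi_2,\ \Phi_2-\nu\Phi_1)$, equation (\ref{ode}) becomes
\be
\Psi'=\left[i(s+a)\sigma_3-\begin{pmatrix}0&\bar\kappa\\ \kappa&0\end{pmatrix}\right]\Psi,\qquad \kappa=\frac{\nu_\infty'}{1-|\nu_\infty|^2},\qquad a=\Ima(\bar\nu_\infty\kappa). \label{ZS}
\ee
Here $s$ enters only through an anti-Hermitian term, so the transfer matrix and its $s$-derivative are bounded on the real axis. Since $|T|\le1$, $U'$ is bounded too, and $U$ satisfies the assumptions made above. The resulting $S_0$ is the scattering map of the profile $\nu_0$ that equals $\nu_\infty(y)$ in the cone $u,v>0$ and vanishes outside it.

It remains to prove (\ref{hyp}) for the true history, which we do in three steps. Let $e_\omega$ denote $e^{-i\omega x}$ times either basis vector of $\mathbb C^2$. By (\ref{norm}), $\|K\|_2^2$ is the sum of the two integrals $\int\frac{d\omega}{2\pi|\omega|}\|Ke_\omega\|^2$. Thus
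\be
K\simeq0\qquad\text{if}\qquad \|Ke_\omega\|\le C\min\big(|\omega|,|\omega|^{-1/2}\big). \label{test}
\ee

\emph{First, an energy estimate.} Add to (\ref{null}) a smooth source $j$ supported in a fixed compact set, and let $g$ be the outgoing data of the retarded solution. We claim that
\be
\|g\|^2\le C\,\|j\|_{L^2}\|j\|_{H^1}. \label{energy}
\ee
Equations (\ref{null}) keep their form under $u\to\xi(u)$, $v\to\xi(v)$. Take for $\xi$ a diffeomorphism of the line that equals $\ln x$ for large $x$. In the new coordinates $(t',z')$, the medium and the source lie in a strip of bounded $z'$, and $\nu=\nu_\infty(z')$ for large $t'$. With $j'$ the transformed source in (\ref{sym}),
\[
\partial_{t'}(\phi^\dagger M\phi)+\partial_{z'}(\phi^\dagger\sigma_3\phi)=\phi^\dagger(\partial_{t'}M)\phi+2\Rea\phi^\dagger j' ,
\]
and there is a similar identity for $\partial_{t'}\phi$. The right-hand sides vanish outside a bounded time interval. Gronwall's inequality then bounds the fluxes that leave the strip:
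\[
\|g\|_{L^2(d\xi)}\le C\|j\|_{L^2},\qquad \|g\|_{H^1(d\xi)}\le C\|j\|_{H^1}.
\]
Now $g$ vanishes for $x<-x_0$, for some fixed $x_0>0$, and on the remaining range $d\xi$ is comparable to $d\ln(x+2x_0)$. So (\ref{energy}) follows from (\ref{half}), a translation and the Cauchy--Schwarz inequality.

The same coordinates give two further facts. The final static problem is diagonalized by the scattering solutions of (\ref{ode}), so the field eventually leaves the strip, and charge conservation yields $Q(Sf)=Q(f)$. Also, solving backwards in time shows that all smooth compactly supported outgoing data come from incoming data of the same kind.

\emph{Second, we isolate the transient.} Choose $X$ such that $\nu=\nu_0$ outside the diamond $|u|,|v|<X$. Let $\rho\ge0$ be smooth, of compact support and equal to 1 on $[-X,X]$. Define
\[
\Lambda f=\rho\,(f-\langle f\rangle),\qquad \langle f\rangle=\int\rho f\Big/\int\rho .
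\]
Since $\Lambda e_\omega=O(\omega)$ at small $\omega$, we have $\Lambda\Pi\simeq0$. On high frequencies $\Lambda$ is bounded, as is any multiplication by a test function. The data $(1-\Lambda)f$ are constant on $[-X,X]$, and there is no medium in $u<-X$ or in $v<-X$. The corresponding solution is therefore constant on the diamond, and cannot tell $\nu$ from $\nu_0$. Hence
\be
S=S\Lambda+S_0(1-\Lambda). \label{split}
\ee

For right-moving data $\rho\,e_\omega$ with $|\omega|\ge1$, consider the geometric-optics field
\[
\phi=e^{-i\omega u}\,h\,\Big(1,\ \nu+\frac{\partial_u\nu}{i\omega}\Big),\qquad (1-|\nu|^2)\,\partial_vh=\bar\nu\,(\partial_v\nu)\,h,\qquad h|_{v\to-\infty}=\rho(u).
\]
It solves (\ref{null}) up to $\omega^{-1}e^{-i\omega u}$ times fixed smooth functions of compact support. Its outgoing data are the incoming ones multiplied by a smooth phase. Left-moving data are treated in the same way. If $P(x)$ is the diagonal matrix of the two phases, (\ref{energy}) gives
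\[
\|S(\rho e_\omega)-P\rho e_\omega\|\le C|\omega|^{-1/2}.
\]
Using instead the free solution as an approximation, (\ref{energy}) gives $\|Sf\|\le C\|f\|_{H^2}$ for all $f$ supported in $\operatorname{supp}\rho$. This controls $S\Lambda e_\omega$ for $|\omega|\le1$. It also controls the term $\rho\langle e_\omega\rangle$, which decays rapidly at large $\omega$. By (\ref{test}),
\be
S\Lambda\simeq P\Lambda . \label{local}
\ee
In particular $S$ is bounded. It preserves $Q$ and has dense range, so it is invertible and $S^\dagger JS=J=SJS^\dagger$. Moreover $[\Lambda,J]\simeq[P\Lambda,J]\simeq0$, again by (\ref{test}), because the Fourier transforms of $\rho$ and $P\rho$ decay rapidly.

\emph{Third, we compare the two states.} By (\ref{S0}), the symbol of $B=[S_0,J]$ decays exponentially, together with its derivative. The same holds for $G_0-1=BJS_0^\dagger$, where $G_0=S_0S_0^\dagger$. For a convolution in $\lambda$ with kernel $k$, the commutator with $\Pi$ has squared Hilbert--Schmidt norm $\int d\eta\,|\eta|\tr k^\dagger k$. Hence $[B,\Pi]\simeq[G_0,\Pi]\simeq0$.

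Next, put $m=(1-\rho)/x$ and note that
\[
(1-\rho)\,e_\omega=\frac i\omega\,\big[\,x\partial_x(m\,e_\omega)-x\,m'e_\omega\big].
\]
Both $m$ and $xm'$ belong to $H^1(\mathbb R)$, so $\|me_\omega\|$ and $\|xm'e_\omega\|$ are $O(|\omega|^{1/2})$ for $|\omega|\ge1$. The operator $B\,x\partial_x$ is bounded, because $x\partial_x$ acts as $-is$. Thus (\ref{test}) gives $B(1-\Lambda)(1-\Pi)\simeq0$. Combining these facts with (\ref{split}) and (\ref{local}),
\[
[S,J]\simeq B(1-\Lambda)\simeq B\Pi,\qquad S\Pi\simeq S_0\Pi ,
\]
and consequently
\be
G-1=[S,J]JS^\dagger\simeq BJ\Pi S_0^\dagger\simeq\Pi(G_0-1)\Pi . \label{GG}
\ee
The function of $G$ in (\ref{Wdef}) is holomorphic in the right half-plane and vanishes at 1. By the Cauchy formula and the resolvent identity, it preserves the relation $\simeq$ between positive invertible operators. Apply it to (\ref{GG}), and to $G_0\simeq\Pi G_0\Pi+(1-\Pi)G_0(1-\Pi)$. This gives (\ref{hyp}).

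We can now insert (\ref{UT}) in (\ref{toy}). For every history of the class (\ref{late}), the fundamental mode contains finitely many photons above any positive threshold, and their net helicity in units of $\hbar$ is
\be
\boxed{\ \N=\frac12\int_{-\infty}^{\infty}ds\;\frac{\Ima T(s)-\arg T(s)}{\sinh^2\pi s}\ } \label{main}
\ee
with $\arg T$ continuous and zero at $s=0$. All dependence on the period of acceleration has disappeared. For $s>0$, $T(s)$ and $\overline{T(-s)}$ are the transmission amplitudes of right- and left-handed light through the static profile, so $\N$ is fixed by classical data. The mirror reflection $\nu\to\bar\nu$ exchanges these amplitudes and reverses $\N$. An untwisted section therefore gives zero.

\section*{Geometric phase and an Adler-Bell-Jackiw law for photons.}

To show that (\ref{main}) is nonzero, we continue $T$ to $\Ima s\ge0$. Take the solution of (\ref{ode}) that equals $(e^{isy},0)$ to the right of the medium, so that $\Phi_1=e^{isy}/T$ to the left. We have
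\[
(\Phi^\dagger\sigma_3\Phi)'=-2\Ima s\;\Phi^\dagger M\Phi,\qquad M\ge\sigma_3 .
\]
Hence $e^{2y\Ima s}\,\Phi^\dagger\sigma_3\Phi$ is non-increasing in $y$, and is at least 1 everywhere. It follows that $|\Phi_2|<|\Phi_1|$, $|\Psi_2|<|\Psi_1|$ and $0<|T|\le1$. Integrating $\Phi_1'/\Phi_1$ shows that $\ln T$ is analytic, with
\be
\ln T=is\int dy\,\Big(M_{11}-1+M_{12}\frac{\Phi_2}{\Phi_1}\Big),\qquad |\ln T|\le|s|\,I,\qquad I=\int dy\,(e^{2r}-1). \label{lnT}
\ee
The numerator in (\ref{main}) is the imaginary part of $T-1-\ln T$, which has a double zero at $s=0$. We can therefore shift the contour to $\Ima s=1/2$:
\be
\N=\frac12\int_{-\infty}^\infty ds\;\frac{(\arg T-\Ima T)(s+i/2)}{\cosh^2\pi s}. \label{shifted}
\ee

By (\ref{ZS}), the ratio $Y=\Psi_2/\Psi_1$ satisfies $Y'=-2i(s+a)Y-\kappa+\bar\kappa Y^2$, and it vanishes to the right of the medium. Integrating from the right and using $|Y|<1$ gives $|Y|\le\|\kappa\|_\infty/\Ima s$. Integrating $\Psi_1'/\Psi_1$ gives
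\be
\ln T=i\Theta-\int dy\,\bar\kappa Y,\qquad \Theta=\int dy\,a=2\int\sinh^2r\;d\theta .
\ee
The branch agrees with (\ref{lnT}), because $\Psi_1/\Phi_1$ has positive real part. The function $e^Z-Z$ has Lipschitz constant 2 on $\Rea Z\le0$, and $\frac12\int ds/\cosh^2\pi s=1/\pi$. So (\ref{shifted}) implies
\be
\left|\,\N-\frac{\Theta-\sin\Theta}{\pi}\,\right|\le\frac4\pi\,\|\kappa\|_{L^1}\|\kappa\|_\infty . \label{ABJ}
\ee

Let us fix the shape of the section and vary the spread of its rapidities, $\nu_\infty(y)=\nu_*(y/\ell)$. Then $\Theta$ is independent of $\ell$, while the right-hand side of (\ref{ABJ}) is $O(1/\ell)$. For fast expansion the net helicity tends to $(\Theta-\sin\Theta)/\pi$. The phase $\Theta$ is the holonomy of the connection $\mathcal A=2\sinh^2r\,d\theta$ on the $(t,z)$ plane, and Stokes' theorem gives
\be
\frac\Theta\pi=\frac1\pi\int dt\,dz\;\mathcal E,\qquad \mathcal E=\partial_t\mathcal A_z-\partial_z\mathcal A_t .
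\ee
This term has the form of the Adler-Bell-Jackiw anomaly in 1+1 dimensions \cite{Jackiw}, which serves as an analogy in \cite{source}. Here it is derived for photons, with a curvature of the medium in the role of the electric field, and with the additional term $-\sin\Theta/\pi$.

The effect does not require relativistic speeds. Since $T(s)=T_*(\ell s)$, we have
\[
\N(\ell)=\frac1{2\ell}\int d\sigma\,\frac{H(\sigma)}{\sinh^2(\pi\sigma/\ell)},
\]
where $H$ is the even part of $\Ima T_*-\arg T_*$. This expression is analytic in $\ell>0$. If $\Theta\ne0$, it has a nonzero limit as $\ell\to\infty$, so the analytic function $H$ does not vanish identically. If $H$ starts at order $\sigma^{2k}$, then $\N(\ell)$ is asymptotic to a nonzero multiple of $\ell^{2k}$ as $\ell\to0$. Thus, for every shape with $\Theta\neq0$, we have $\N\ne0$ for all but finitely many $\ell$, and in particular for all sufficiently slow expansions.

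As an example, take a uniform helix, with constant $r$ and $\theta=qy$ on $0<y<\ell$, where $q>0$. Its sharp ends are understood as limits of smooth ones, and (\ref{lnT}) allows us to take this limit in (\ref{shifted}). In a frame that turns with the helix, (\ref{ode}) has constant coefficients, as in cholesteric optics \cite{deVries}. One finds
\be
T=\frac{2K}{K+p}\;\frac{e^{i(K-s-q)\ell}}{1+\frac{K-p}{K+p}\,e^{2iK\ell}},\qquad p=q+s\cosh2r,\qquad K=\sqrt{s+qe^{2r}}\sqrt{s+qe^{-2r}} .
\ee
For $\Ima s>0$ we have $\Ima K>0$. Moreover, $\arg p$ lies between the arguments of $s+qe^{\pm2r}$, so that $\Rea(p/K)>0$. The two factors that accompany $e^{i(K-s-q)\ell}$ therefore have positive real parts, and they equal 1 at $s=0$. Together they change $\arg T$ by less than $\pi$, and (\ref{shifted}) gives
\be
\left|\,\N-\frac\ell2\int ds\;\frac{\Rea K(s+i/2)-q}{\cosh^2\pi s}\,\right|\le1+\frac1\pi .
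\ee
As $r\to\infty$ this yields $\N\sim c_0\,\ell\sqrt q\;e^r$, with $c_0=\frac12\int ds\,\Rea\sqrt{s+i/2}\,/\cosh^2\pi s>0$. The net helicity can thus be made arbitrarily large at any given expansion speed.

\section*{The remaining modes: a thin waveguide.}

One may ask whether the other modes compensate this helicity. The question can be answered exactly when $\varepsilon_\parallel=\mu_\parallel=0$ throughout the guide, which is the medium of \cite{LS}. The metric (\ref{metric}) depends on the radius only through $\varepsilon_\parallel R^2$, so this is the model of a thin guide, in which the cutoffs of the Bessel modes of \cite{source} are sent to infinity. We rescale $\zeta$ so that $R=1$.

Self-duality now requires $F^+_{\zeta\bar\zeta}=0$, so the transverse potential is the gradient of a function $V$. The remaining conditions say that $\partial_uV-A_u$ is holomorphic, and $\partial_vV-A_v$ antiholomorphic, in $\zeta+\nu\bar\zeta$. Since $A_u=A_v=0$ on the wall, these functions are determined by the boundary values
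\[
V|_{\zeta=e^{i\varphi}}=V_0+\sum_{m\ge1}\big(\phi_1^{(m)}e^{im\varphi}+\phi_2^{(m)}e^{-im\varphi}\big).
\]
The term $V_0$ and the interior values of $V$ carry no physical information. Holomorphic functions on the ellipse $\{\zeta+\nu\bar\zeta:|\zeta|<1\}$ are expanded in Chebyshev polynomials, whose boundary values are $e^{im\varphi}+\nu^me^{-im\varphi}$. Maxwell's equations are therefore equivalent to
\be
\partial_u\phi_2^{(m)}=\nu^m\,\partial_u\phi_1^{(m)},\qquad \partial_v\phi_1^{(m)}=\bar\nu^m\,\partial_v\phi_2^{(m)},\qquad m=1,2,\dots
\ee
By Stokes' theorem, (\ref{Q}) is proportional to $\sum_m m\int dz\,\phi^{(m)\dagger}\sigma_3(-i\partial_z)\phi^{(m)}$. The complete field is thus a collection of independent copies of (\ref{null}), with $\nu$ replaced by $\nu^m$. Taking the limit (\ref{Ndef}) in each channel,
\be
\N_{\rm total}=\sum_{m\ge1}\N[\nu_\infty^m].
\ee
Equations (\ref{main}) and (\ref{lnT}) give $|\N|\le I^2/12\pi$, so the terms decay like $\|\nu_\infty\|_\infty^{2m}$. The error bounds in (\ref{ABJ}) are summable as well, and therefore
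\be
\lim_{\ell\to\infty}\N_{\rm total}=\frac1\pi\sum_{m\ge1}(\Theta_m-\sin\Theta_m),\qquad \Theta_m=2m\int\frac{|\nu_*|^{2m}}{1-|\nu_*|^{2m}}\,d\theta .
\ee
If the section is twisted in one sense only, all the terms have the same sign. The higher modes then add to the anomaly of the fundamental one.

The scope of these results is as follows. At finite $\varepsilon_\parallel R^2$, equation (\ref{main}) is exact for the fundamental mode, but we have not computed the helicity of the other modes. The medium and the wall are ideal. The expansion must also continue indefinitely: if the anisotropy is eventually switched off, then $U=1$, the number of photons in the fundamental mode is finite, and (\ref{straddle}) gives $\N=0$. Within this setting, a system with an exact classical duality symmetry emits a finite net helicity from the vacuum, whose value is fixed by its final twist and velocity profile.

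\end{document}
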